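\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
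\DeclareMathOperator{\Sym}{Sym}

\title[Countable tensor spaces up to isogeny]{Normal forms and the descending chain condition \\ for countable tensor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two tensor spaces are isogenous if each embeds into the other. Bik, Danelon, and Snowden classified countable cubic spaces of infinite strength up to isogeny, and found that the classes satisfy the descending chain condition. We prove the descending chain condition for countable tensor spaces of every type. We also give a normal form for them, which reduces their classification to orbit problems for finite dimensional algebraic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic~0. A quadratic form on a $k$-vector space of countable dimension is determined up to isomorphism by its rank and the dimension of its radical. Nothing of this kind is available in higher degree. One can ask for less: two spaces with forms are \defn{isogenous} if each embeds into the other, and the isogeny classes are partially ordered by embeddability.

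Bik, Danelon, and Snowden \cite{BDS} determined this poset for cubic forms of infinite strength. The classes are indexed by a single invariant with values in $\bN \cup \{\infty\}$, and they satisfy the descending chain condition. For other kinds of forms, the known results concern the extremes of the poset. There is a largest class and, in some cases, a smallest universal class \cite{BDDE}, and there is a largest class among the spaces satisfying exactly the same polynomial identities \cite{HS2}. The problem of finding a general theory is discussed in \cite[\S 1.1]{HS2}. Further work is announced there, but to our knowledge it has not appeared. In this paper, we treat an arbitrary finite collection of multi-linear forms.

Let $E$ be the vector space with basis $e_1, e_2, \ldots$, and let $U$ be a finite direct sum of tensor powers of $E$. A basis vector of $U$ is given by a summand and a tuple of indices. A multi-linear form on $U$ is \defn{order-invariant} if its value on basis vectors depends only on the summands and on the relative order of all the indices. The cubic $\sum_{i,j} x_i y_{i,j}^2$ on $E \oplus E^{\otimes 2}$ and the quartic $\sum_{i<j} x_i^2 y_j^2$ on $E \oplus E$ are examples. For fixed $U$, the order-invariant forms of a given degree make up a finite dimensional vector space.

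\begin{theorem} \label{mainthm}
Let $V$ be a vector space of countable dimension equipped with finitely many multi-linear forms.
\begin{enumerate}[(a)]
\item If $V \supset V_1 \supset V_2 \supset \cdots$ is a chain of subspaces then $V_n$ and $V_{n+1}$ are isogenous for all large $n$.
\item Up to isogeny, $V$ is obtained from a space $U$ with order-invariant forms by dividing by the radical and adding a summand on which the forms vanish.
\end{enumerate}
\end{theorem}

The full statement is Theorem~\ref{thm:main}. It also says when two order-invariant structures on $U$ give isogenous spaces after dividing by the radicals: this happens exactly when they lie in the same orbit of a certain connected linear algebraic group. One consequence of (b) is that there are only countably many isogeny classes when $k$ is countable. The discreteness found in \cite{BDS} does not persist, as quartics of infinite strength already have continuous moduli (Remark~\ref{rmk:quartic}).

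We prove a linear statement along the way. The $d$-linear forms on countable vector spaces form a functor of finite length (Corollary~\ref{cor:length}). For $d=2$, this is a variant of the familiar fact that the finite rank operators are the only proper non-zero ideal of $\End(E)$.

One ingredient of our method comes from the work of Danelon and Snowden \cite{DS} on invariant theory for the universal homogeneous spaces of \cite{HS1}. They use that forms of infinite strength are universal, and hence behave like independent variables, and they show that operations on tensors which are merely natural must be algebraic. We apply the first of these ideas to the self-maps of $U$. It yields a Ramsey theorem over $k$ (\S \ref{s:ramsey}), which lets an arbitrary endomorphism of $U$ act on the order-invariant forms. This action turns out to be algebraic, and that allows us to invert embeddings (\S \ref{s:main}). The other ingredient is a refinement of strength that detects countable subspaces, and not just finite ones (\S \ref{s:trees} and \S \ref{s:univ}).

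\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[ $k$ ] an algebraically closed field of characteristic~0
\item[ $d$ ] a fixed bound on the degrees of the forms
\item[ $T_n(V)$ ] the space of $n$-linear forms on $V$
\item[ $L_{\sigma}$ ] the functor attached to the tree $\sigma$
\item[ $\bL(V)$ ] the sum of $V^*$ and the spaces $L_{\sigma}(V)$ with $\vert \sigma \vert \le d$
\item[ $A$ ] the semi-simple algebra acting on $\bL$
\item[ $\cW(U)$ ] the order-invariant forms on $U$ of degrees $1, \ldots, d$
\end{description}

\section{Background}

\subsection{Tensor spaces} \label{ss:spaces}

A \defn{countable} vector space is one of finite or countably infinite dimension, and the letters $U$, $V$, $W$ always denote such spaces. A \defn{functor} is a contravariant functor, not necessarily additive, from countable vector spaces to arbitrary vector spaces. We write $\psi^*$ for the map induced by $\psi$. The basic example is $T_n(V)=(V^{\otimes n})^*$.

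Let $\ulambda$ be a finite tuple of non-empty partitions $\lambda_i$. A \defn{$\ulambda$-space} is a vector space $V$ with a tuple $\omega$ of linear maps $\bS_{\lambda_i}(V) \to k$, where $\bS_{\lambda_i}$ is the Schur functor. The $\ulambda$-structures form a subfunctor of $\bigoplus_i T_{\vert \lambda_i \vert}$. Conversely, any finite list of multi-linear forms of positive degree amounts to a $\ulambda$-structure for some $\ulambda$.

We say that $(W, \eta)$ is a \defn{pull-back} of $(V, \omega)$ if $\eta=\psi^* \omega$ for some linear map $\psi \colon W \to V$. Such a map is an \defn{embedding} if it is injective. Two spaces are \defn{equivalent} if each is a pull-back of the other, and \defn{isogenous} if each embeds into the other.

The two notions differ only slightly. The \defn{radical} of $(V, \omega)$ consists of those $v$ such that all the forms vanish whenever one of their arguments is $v$. Let $\overline{V}$ be the quotient by the radical. Then $V$ is equivalent to $\overline{V}$, and $V \cong \overline{V} \oplus k^{\oplus c}$ for some $c \in \bN \cup \{\infty\}$, where the second summand is the radical. The kernel of $\psi$ lies in the radical of $\psi^* \omega$. Hence $V$ and $W$ are equivalent if and only if $\overline{V}$ and $\overline{W}$ are isogenous.

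\subsection{Strength}

Let $\cP(V)$ be the graded ring of functions on $V$ whose degree $n$ piece consists of the functions $v \mapsto f(v, \ldots, v)$ with $f \in T_n(V)$. A family of homogeneous elements of positive degree has \defn{infinite strength} if it is linearly independent modulo $\cP(V)_+^2$. We use the following theorem of Kazhdan and Ziegler \cite{KZ}, in the form given in \cite[Theorem~4.2]{DS}.

\begin{theorem} \label{thm:kz}
Let $g_1, \ldots, g_m \in \cP(V)$ be homogeneous of positive degree. They have infinite strength if and only if they are universal, meaning that every finite dimensional space with $m$ symmetric forms of the same degrees embeds into $(V, g_1, \ldots, g_m)$.
\end{theorem}

In particular, if the $g_i$ have infinite strength then $(g_1, \ldots, g_m) \colon V \to k^m$ is surjective.

\subsection{Connected semigroups}

Let $Y$ be a finite dimensional vector space. We call a multiplicative subsemigroup of $\End(Y)$ \defn{connected} if it is a directed union of irreducible constructible sets. The next lemma is a standard argument about algebraic monoids; see \cite{Putcha} for that theory.

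\begin{lemma} \label{lem:semigroup}
Let $\cM \subset \End(Y)$ be a connected semigroup such that $G=\cM \cap \GL(Y)$ is non-empty. Then $G$ is a closed connected subgroup of $\GL(Y)$, and it is dense in $\cM$.
\end{lemma}

\begin{proof}
For reasons of dimension, one of the given constructible sets is dense in the closure $Z$ of $\cM$. Thus $Z$ is an irreducible semigroup and $\cM$ contains a dense open subset of it. The set $G'=Z \cap \GL(Y)$ is a closed subsemigroup of $\GL(Y)$, and so a subgroup. It has a dense open subset $O$ contained in $\cM$, and $G'=O \cdot O \subset \cM$. Hence $G=G'$.
\end{proof}

\section{Trees} \label{s:trees}

In this section, we attach a functor $L_{\sigma}$ to each rooted tree $\sigma$ with weighted vertices. We then show that every $T_n$ is built from tensor products of these functors and $V \mapsto V^*$.

\subsection{Convergent sums} \label{ss:sums}

An endomorphism $\rho$ of $V$ is \defn{cofinite} if $1-\rho$ has finite rank. Given an ordered basis of $V$, let $\rho_m$ be the projection that kills the first $m-1$ basis vectors and fixes the others.

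Let $N$ be a functor and let $r \ge 1$. An element of $\Hom(V^{\otimes r}, N(V))$ has \defn{finite rank} if it lies in $(V^*)^{\otimes r} \otimes N(V)$. Define
\begin{displaymath}
\cD_r N(V) = \{ f \in \Hom(V^{\otimes r}, N(V)) \mid \text{$f-\rho^* f$ has finite rank for all cofinite $\rho$} \},
\end{displaymath}
where $\rho^*$ acts on both the arguments and the values. This is a functor. Indeed, let $\psi \colon W \to V$ be linear and let $\rho$ be cofinite on $W$. Choose a cofinite $\rho'$ on $V$ that kills the image of $\psi-\psi \rho$. Then $(1-\rho^*) \psi^* f = (1-\rho^*) \psi^* (f-\rho'^* f)$ has finite rank.

Every $f \in \cD_r N(V)$ has an expansion
\begin{equation} \label{eq:expand}
f = \sum_{m \ge 1} f_m, \qquad f_m = \rho_m^* f - \rho_{m+1}^* f.
\end{equation}
Here $f_m$ has finite rank, $\rho_m^* f_m=f_m$, and the sum is finite on each element of $V^{\otimes r}$. Conversely, if the $g_m$ have finite rank then $\sum_m \rho_m^* g_m$ lies in $\cD_r N(V)$, because a cofinite $\rho$ satisfies $\rho_m \rho=\rho_m$ for all large $m$.

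\begin{lemma} \label{lem:exact}
The construction $N \mapsto \cD_r N$ is exact. For $n \ge 1$, the functor $T_n$ is a quotient of $(\cD_1 T_{n-1})^{\oplus n}$.
\end{lemma}

\begin{proof}
A finite rank element with values in a subfunctor $N'$ lies in $(V^*)^{\otimes r} \otimes N'(V)$, which gives left exactness. To lift $f$ along a surjection of functors, lift each $f_m$ to a finite rank element $g_m$ and form $\sum_m \rho_m^* g_m$.

Now let $f \in T_n(V)$, and let $x_m$ be the $m$th coordinate on $V$. Changing $\rho_m$ to $\rho_{m+1}$ one argument at a time writes $\rho_m^* f-\rho_{m+1}^* f$ as a sum of $n$ terms. The $a$th term is the product of $x_m$, in argument $a$, with an $(n-1)$-linear form fixed by $\rho_m^*$. For fixed $a$, the sum of these terms over $m$ lies in $\cD_1 T_{n-1}(V)$, once argument $a$ is moved to the front.
\end{proof}

A functor $N$ is \defn{stable} if cofinite endomorphisms act on it by the identity. In this case, two linear maps that differ by a map of finite rank induce the same map on $N$. A tensor product of stable functors is stable. We need three properties of a stable functor $N$.
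\begin{enumerate}[(S1)]
\item Membership in $\cD_r N(V)$ is a condition on the arguments alone: it says that $f-f \circ \rho^{\otimes r}$ has finite rank. This condition survives composing $f$ with any linear map on the values.
\item Inserting a vector $v$ into one argument of $f \in \cD_r N(V)$ gives an element of $(V^*)^{\otimes (r-1)} \otimes N(V)$, as one sees by taking $\rho$ with $\rho v=0$. So for each finite dimensional $V_0 \subset V$ there is a subspace $V'$ of finite codimension such that $f$ vanishes whenever one argument is in $V_0$ and another is in $V'$. We then say that $V_0$ and $V'$ are \defn{orthogonal} for $f$.
\item By (S2), applying $\cD_r$ to the functor $V \mapsto (V^*)^{\otimes s} \otimes N(V)$ gives $\cD_{r+s} N$.
\end{enumerate}

\subsection{The functors $L_{\sigma}$}

A \defn{tree} is defined recursively as a symbol $\sigma=(r; \tau_1, \ldots, \tau_{\ell})$, where $r \ge 1$, $\ell \ge 0$, and the $\tau_j$ form an unordered list of trees. Its \defn{degree} is $\vert \sigma \vert = r+\sum_j \vert \tau_j \vert$. Whenever a tree is called $\sigma$, the symbols $r$, $\ell$, $\tau_j$ have this meaning, and $m_{\tau}$ is the number of $j$ with $\tau_j=\tau$.

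We define stable functors $L_{\sigma}$ by recursion. Put $N_{\sigma}=L_{\tau_1} \otimes \cdots \otimes L_{\tau_{\ell}}$, which is the constant functor $k$ if $\ell=0$. Call $f \in \cD_r N_{\sigma}(V)$ \defn{null} if there are a subspace $V' \subset V$ of finite codimension and finite dimensional subspaces $K_j \subset L_{\tau_j}(V)$ such that $f$ induces the zero map
\begin{displaymath}
(V')^{\otimes r} \to L_{\tau_1}(V)/K_1 \otimes \cdots \otimes L_{\tau_{\ell}}(V)/K_{\ell}.
\end{displaymath}
The null elements form a subfunctor of $\cD_r N_{\sigma}$, and $L_{\sigma}$ is the quotient. It is stable since finite rank elements are null. For example, $L_{(2)}(V)$ is the space of bilinear forms modulo those of finite rank, and $L_{(1;(2))}(V)$ is the space of linear maps $V \to L_{(2)}(V)$ modulo those of finite rank.

The finite group
\begin{displaymath}
\Gamma_{\sigma} = \fS_r \times \prod_{\tau} (\Gamma_{\tau}^{m_{\tau}} \rtimes \fS_{m_{\tau}})
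\end{displaymath}
acts on the functors $\cD_r N_{\sigma}$ and $L_{\sigma}$, with $\fS_r$ permuting the arguments and the other factors acting on the values. Put $L_{\bullet}(V)=V^*$, and give $L_{\bullet}$ degree~1. Define
\begin{displaymath}
\bL^+ = \bigoplus_{\vert \sigma \vert \le d} L_{\sigma}, \qquad
\bL = L_{\bullet} \oplus \bL^+, \qquad
A = k \times \prod_{\vert \sigma \vert \le d} k[\Gamma_{\sigma}].
\end{displaymath}
Then $A$ is a finite dimensional semi-simple algebra and $\bL$ takes values in $A$-modules. The word \defn{submodule} always refers to $A$. We write $H_{\bullet}$ and $H_{\sigma}$ for the components of an $A$-module $H$.

\subsection{The filtration}

A \defn{monomial functor} is a finite tensor product $\Phi$ of functors $L_{\bullet}$ and $L_{\sigma}$, and its degree is the sum of the degrees of the factors. If $\Phi$ has degree $\le d$ and $H \subset \bL(V)$ is a submodule, we let $\Phi[H] \subset \Phi(V)$ be the corresponding tensor product of components of $H$. Each element of $\Phi(V)$ lies in $\Phi[H]$ for some finite dimensional $H$, and the action of $\psi^*$ on $\Phi[H]$ is determined by its action on $H$.

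\begin{proposition} \label{prop:filt}
The functor $T_n$ has a finite filtration in which each graded piece is a quotient of a monomial functor of degree $n$.
\end{proposition}

\begin{proof}
Call a functor \defn{$n$-good} if it has such a filtration. This property passes to quotients and extensions. By Lemma~\ref{lem:exact} and induction on $n$, it is enough to show that $\cD_1 \Phi$ is $n$-good for each monomial functor $\Phi$ of degree $n-1$. By (S3), we must therefore show that $\cD_r N_{\sigma}$ is $\vert \sigma \vert$-good for every tree $\sigma$.

We use induction on $\ell$. It suffices to prove that the null subfunctor is the sum of the images of the functors
\begin{displaymath}
L_{\bullet}^{\otimes r} \otimes N_{\sigma} \qquad \text{and} \qquad L_{\tau_j} \otimes \cD_r \Big( \bigotimes_{i \ne j} L_{\tau_i} \Big) \quad (1 \le j \le \ell).
\end{displaymath}
These images consist of null elements. Conversely, let $f$ be null, with $V'$ and $K_j$ as in the definition. Choose a complement $C_j$ to $K_j$, and decompose $f$ according to the resulting decomposition of $N_{\sigma}(V)$. By (S1), each component lies in $\cD_r N_{\sigma}(V)$, and a component involving $K_j$ lies in the $j$th image. The component in $C_1 \otimes \cdots \otimes C_{\ell}$ vanishes on $(V')^{\otimes r}$. It is thus killed by a projection onto $V'$, and so has finite rank.
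\end{proof}

\section{Universality} \label{s:univ}

\subsection{The main result}

Theorem~\ref{thm:kz} allows one to prescribe independent forms on a finite dimensional space. The result of this section is that independent elements of $\bL(V)$ can be prescribed on a countable space.

\begin{proposition} \label{prop:univ}
Let $H \subset \bL(V)$ be a finite dimensional submodule and let $\theta \colon H \to \bL(W)$ be $A$-linear. Then there is a linear map $\psi \colon W \to V$ with $\psi^* \vert_H=\theta$.
\end{proposition}

\begin{corollary} \label{cor:length}
The functor $T_d$ has finite length.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:filt}, it suffices to treat a monomial functor $\Phi$ of degree $d$. By taking a direct sum of spaces, we find $V_0$ and a finite dimensional $H_0 \subset \bL(V_0)$ that contains $d$ copies of each simple module occurring in some $\bL(V)$. We claim that any subfunctor $N \subset \Phi$ is generated by $N(V_0) \cap \Phi[H_0]$. This bounds the length by $\dim \Phi[H_0]$.

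Let $z \in N(V) \cap \Phi[H]$, where $H$ is a finite direct sum of simple modules. By the proposition, any rescaling of the summands is induced by an endomorphism of $V$. So the multi-homogeneous components of $z$ lie in $N(V)$. Each component involves at most $d$ summands, whose sum is isomorphic to a direct summand of $H_0$. Using the proposition twice more, we can move the component into $N(V_0) \cap \Phi[H_0]$ and back again.
\end{proof}

\subsection{Finite dimensional blocks} \label{ss:blocks}

We build $\psi$ as a sum of orthogonal finite rank blocks, and we first show that one block can be given any value. Similar constructions of orthogonal vectors appear in \cite{BDDE} and \cite{BDS}.

For each space $V$ and tree $\sigma$, choose a $\Gamma_{\sigma}$-equivariant linear section $h \mapsto \tilde{h}$ of the surjection $\cD_r N_{\sigma}(V) \to L_{\sigma}(V)$. Fix a finite dimensional submodule $H \subset \bL^+(V)$, a finite dimensional vector space $W_0$, and a finite dimensional $A$-module $P$. Put
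\begin{displaymath}
X = \bigoplus_{\vert \sigma \vert \le d} X_{\sigma}, \qquad
X_{\sigma} = \Hom_{\Gamma_{\sigma}} \big( H_{\sigma}, (W_0^*)^{\otimes r} \otimes P_{\tau_1} \otimes \cdots \otimes P_{\tau_{\ell}} \big).
\end{displaymath}
A linear map $\alpha \colon W_0 \to V$ and an $A$-linear map $\theta \colon \bL^+(V) \to P$ give an element $x(\alpha, \theta)$ of $X$, with components
\begin{displaymath}
x_{\sigma}(\alpha, \theta) \colon h \mapsto (\theta_{\tau_1} \otimes \cdots \otimes \theta_{\tau_{\ell}}) \circ \tilde{h} \circ \alpha^{\otimes r}.
\end{displaymath}
We say that a submodule $K \subset \bL^+(V)$ \defn{supports} $\alpha$ if $\tilde{h} \circ \alpha^{\otimes r}$ has values in $K_{\tau_1} \otimes \cdots \otimes K_{\tau_{\ell}}$ for all $\sigma$ and all $h \in H_{\sigma}$. There is always a finite dimensional such $K$, and $x(\alpha, \theta)$ depends on $\theta$ only through $\theta \vert_K$.

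In the next two lemmas, we are given a subspace $V' \subset V$ of finite codimension, a finite dimensional submodule $K \subset \bL^+(V)$, and an $A$-linear map $\theta_0 \colon K \to P$. A pair $(\alpha, \theta)$ is \defn{admissible} if $\alpha$ maps into $V'$ and $\theta$ extends $\theta_0$.

\begin{lemma} \label{lem:span}
The elements $x(\alpha, \theta)$, with $(\alpha, \theta)$ admissible, span $X$.
\end{lemma}

\begin{proof}
Suppose that a non-zero functional $\xi=(\xi_{\sigma})$ kills them all. Among the trees with $\xi_{\sigma} \ne 0$, choose $\sigma$ with $\ell$ maximal. Extend $\theta_0$ to $\bL^+(V)$. The admissible maps $\theta$ are then the maps $\theta_0+\eta$, with $\eta \colon \bL^+(V)/K \to P$ an arbitrary $A$-linear map.

Consider the part of $\xi(x(\alpha, \theta_0+\eta))$ that has degree $r$ in $\alpha$ and degree $m_{\tau}$ in $\eta_{\tau}$ for each $\tau$. A tree can contribute to this part only if it has the same $r$ and its list contains each $\tau$ at least $m_{\tau}$ times. By maximality, the only such tree on which $\xi$ is non-zero is $\sigma$. We conclude that $\xi_{\sigma}(x_{\sigma}(\alpha, \eta))=0$ for all $\alpha \colon W_0 \to V'$ and all $\eta$.

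If $h \in H_{\sigma}$ is non-zero then $\tilde{h}$ is not null. So there are a finite dimensional subspace $V_0 \subset V'$ and finite dimensional submodules $C_{\tau} \subset L_{\tau}(V)/K_{\tau}$ such that $h \mapsto \tilde{h}$ induces an equivariant injection
\begin{displaymath}
H_{\sigma} \to Z = (V_0^*)^{\otimes r} \otimes C_{\tau_1} \otimes \cdots \otimes C_{\tau_{\ell}}.
\end{displaymath}
Every element of $X_{\sigma}$ extends to an equivariant map on $Z$. The space of these maps is
\begin{displaymath}
\Sym^r \Hom(W_0, V_0) \otimes \bigotimes_{\tau} \Sym^{m_{\tau}} \Hom_{\Gamma_{\tau}}(C_{\tau}, P_{\tau}),
\end{displaymath}
which is spanned by tensor products of pure powers. Since equivariant maps on $C_{\tau}$ extend to $L_{\tau}(V)/K_{\tau}$, the elements $x_{\sigma}(\alpha, \eta)$ span $X_{\sigma}$. Thus $\xi_{\sigma}=0$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:block}
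Every element of $X$ has the form $x(\alpha, \theta)$ with $(\alpha, \theta)$ admissible.
\end{lemma}

\begin{proof}
Let $p=\dim X$ and $K^0=K$. We choose pairs $(\alpha_j, \theta_j)$ for $1 \le j \le 2p$ in turn. We require that $\theta_j$ agree with $\theta_{j-1}$ on $K^{j-1}$, and that the image of $\alpha_j$ lie in $V'$ and be orthogonal to the earlier images for all $\tilde{h}$ with $h \in H$. We then take a finite dimensional $K^j \supset K^{j-1}$ that supports $\alpha_j$. By (S2) and Lemma~\ref{lem:span}, the possible values of $z_j=x(\alpha_j, \theta_j)$ span $X$ at each step. We can therefore arrange that $z_1, \ldots, z_p$ and $z_{p+1}, \ldots, z_{2p}$ are both bases of $X$.

Put $\theta=\theta_{2p}$, so that $x(\alpha_j, \theta)=z_j$ for all $j$. For $t \in k$, let $\delta(t)$ be the operator on $X$ that multiplies $X_{\sigma}$ by $t^r$. Orthogonality gives
\begin{displaymath}
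x \Big( \sum_{j=1}^{2p} t_j \alpha_j, \theta \Big) = \sum_{j=1}^p \delta(t_j) z_j + \sum_{j=p+1}^{2p} \delta(t_j) z_j.
\end{displaymath}
The derivative $\delta'(1)$ is invertible. Hence each sum on the right is a map $k^p \to X$ with invertible differential at $(1, \ldots, 1)$, and its image contains a dense open set. The sum of two dense open subsets of $X$ is $X$.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Proposition~\ref{prop:univ}]
Adding a finite rank map to $\psi$ does not change $\psi^*$ on $\bL^+(V)$, and it lets us prescribe $\psi^*$ on the finite dimensional space $H_{\bullet} \subset V^*$. We may thus assume $H \subset \bL^+(V)$. Fix a basis of $W$, so that the expansion \eqref{eq:expand} is defined on $W$.

We construct finite dimensional submodules $H=H^1 \subset H^2 \subset \cdots$ of $\bL^+(V)$, compatible extensions of $\theta$ to them, and finite rank maps $\psi_m \colon W \to V$ with $\psi_m \rho_m=\psi_m$. Suppose $\theta$ is defined on $H^m$. The elements $(\widetilde{\theta h})_m$, for $h \in H^m_{\sigma}$ and all $\sigma$, have finite rank and are fixed by $\rho_m^*$. So their arguments factor through a finite dimensional quotient $W \to W_0$ that kills the first $m-1$ basis vectors. Their values involve only a finite dimensional submodule $P \subset \bL^+(W)$, which we take to contain $\theta(H^m)$. Thus $h \mapsto (\widetilde{\theta h})_m$ is an element of the space $X$ attached to $H^m$, $W_0$, and $P$.

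Apply Lemma~\ref{lem:block} to this element, with $K=H^m$ and with $V'$ orthogonal to the images of $\psi_1, \ldots, \psi_{m-1}$ for all $\tilde{h}$ with $h \in H^m$. Let $\psi_m$ be the composition of $W \to W_0$ with the resulting $\alpha$. Let $H^{m+1} \supset H^m$ support $\alpha$, and keep the resulting extension of $\theta$ on $H^{m+1}$. We then have
\begin{equation} \label{eq:block}
(\theta_{\tau_1} \otimes \cdots \otimes \theta_{\tau_{\ell}}) \circ \tilde{h} \circ \psi_m^{\otimes r} = (\widetilde{\theta h})_m \qquad \text{for $h \in H^m_{\sigma}$.}
\end{equation}

The sum $\psi=\sum_m \psi_m$ is finite on each vector. We show that $\psi^* h=\theta h$ for all $n$ and all $h \in H^n_{\sigma}$, by induction on $\vert \sigma \vert$. By stability, we may replace $\psi$ with $\psi'=\sum_{m \ge n} \psi_m$. Orthogonality gives $\tilde{h} \circ (\psi')^{\otimes r} = \sum_{m \ge n} \tilde{h} \circ \psi_m^{\otimes r}$. The values of the $m$th term lie in $\bigotimes_j H^{m+1}_{\tau_j}$, where $(\psi')^*$ acts through $\theta$ by induction. So \eqref{eq:block} yields
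\begin{displaymath}
(\psi')^* \tilde{h} = \sum_{m \ge n} (\widetilde{\theta h})_m = \rho_n^* (\widetilde{\theta h}).
\end{displaymath}
The class of the right side is $\theta h$.
\end{proof}

\section{Order-invariant forms} \label{s:ramsey}

\subsection{The main result}

A \defn{power space} is a finite direct sum of spaces $E^{\otimes j}$ with $0 \le j \le d$. An endomorphism of $E$ acts on every power space. For a power space $U$, put $T(U)=\bigoplus_{n=1}^d T_n(U)$, and let $\cW(U) \subset T(U)$ be the finite dimensional subspace of order-invariant forms.

A form on $U$ has one \defn{component} for each way of assigning a summand of $U$ to each argument. A component is an element of $T_n(E)$ for some $n \le d^2$, and the form is order-invariant exactly when its components are.

\begin{proposition} \label{prop:ramsey}
For $n \le d^2$, there is a linear projection $\Pi$ of $T_n(E)$ onto its order-invariant subspace with the following property. Let $U$ be a power space, and define $\Pi \colon T(U) \to \cW(U)$ componentwise. For any finite dimensional $S \subset T(U)$, there is an endomorphism $\beta$ of $U$ such that $\beta^*=\Pi$ on $S+\cW(U)$.
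\end{proposition}

Over a finite field, Ramsey's theorem makes any form order-invariant on a subsequence of the basis. That fails over $k$, and we use a sequence of blocks instead. The construction imitates the spreading models of Brunel and Sucheston \cite{BS}, with the following lemma in place of a limit. The lemma rests on the freeness of $\cP(E)$, a phenomenon discovered in \cite{ESS}.

Let $x_1, x_2, \ldots$ be the coordinates on $E$, and let $E_{>n}$ be the span of the $e_i$ with $i>n$. For a sequence $a=(a_1, \ldots, a_s)$ of positive integers, with $s \ge 1$, put
\begin{displaymath}
Q_a = \sum_{i_1<\cdots<i_s} x_{i_1}^{a_1} \cdots x_{i_s}^{a_s} \in \cP(E).
\end{displaymath}

\begin{lemma} \label{lem:limit}
There is a $k$-algebra homomorphism $\Lambda \colon \cP(E) \to k$ such that:
\begin{enumerate}[(a)]
\item Given $n$ and finitely many $f_i \in \cP(E)$, there is $b \in E_{>n}$ with $f_i(b)=\Lambda(f_i)$ for all $i$.
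\item If $Q_a$ has degree $\le d^2$ then $\Lambda(Q_a)$ is $1$ if $s=1$, and $0$ if $s>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose homogeneous elements of $\cP(E)_+$ that map to a basis of $\cP(E)_+/\cP(E)_+^2$ and include all the $x_i$. They generate $\cP(E)$. Call the generators other than the $x_i$ \defn{essential}. We have $\cP(E_{>n})=\cP(E)/(x_1, \ldots, x_n)$, and so the essential generators have infinite strength on $E_{>n}$. By Theorem~\ref{thm:kz}, any finitely many of them take any prescribed values at some point of $E_{>n}$, for every $n$.

It follows that a polynomial relation among the generators becomes the zero polynomial when the $x_i$ are set to~0. We can thus define a homomorphism $\Lambda$ by sending the $x_i$ to~0 and the essential generators to arbitrary scalars, and every such $\Lambda$ satisfies (a). Now write the finitely many $Q_a$ in (b) as polynomials in the generators, and choose $n$ such that $x_n$ does not appear. Put $\Lambda(g)=g(e_n)$ for each essential $g$. Then $\Lambda(Q_a)=Q_a(e_n)$, which gives (b).
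\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ramsey}]
On $T_0(E)=k$ we let $\Pi$ be the identity. Let $f \in T_n(E)$ with $n \ge 1$. The relative order of $n$ indices is recorded by a surjection $\pi \colon \{1, \ldots, n\} \to \{1, \ldots, s\}$. Define
\begin{align*}
f_{\pi}^{(s)}(y_1, \ldots, y_s) &= f(y_{\pi(1)}, \ldots, y_{\pi(n)}), \\
f_{\pi}^{(j-1)}(y_1, \ldots, y_{j-1}) &= \Lambda \big( f_{\pi}^{(j)}(y_1, \ldots, y_{j-1}, -) \big).
\end{align*}
Since $\Lambda$ is linear, each $f_{\pi}^{(j)}$ comes from a multi-linear form by repeating arguments, and so the recursion makes sense. Let $\Pi f$ be the order-invariant form with value $f_{\pi}^{(0)} \in k$ on tuples of basis vectors of order type $\pi$. This is linear in $f$.

Suppose we are given finitely many forms $f$ on $E$ of degree $\le d^2$. Using Lemma~\ref{lem:limit}(a), choose $b_1, b_2, \ldots$ in $E$, each supported on indices larger than those used before, such that $Q_a(b_m)=\Lambda(Q_a)$ whenever $Q_a$ has degree $\le d^2$, and
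\begin{displaymath}
f_{\pi}^{(j)}(b_{m_1}, \ldots, b_{m_{j-1}}, b_m) = f_{\pi}^{(j-1)}(b_{m_1}, \ldots, b_{m_{j-1}})
\end{displaymath}
for all the given $f$, all $\pi$ and $j$, and all $m_1<\cdots<m_{j-1}<m$. These are finitely many conditions on each $b_m$. The map $\beta \colon e_m \mapsto b_m$ then satisfies $\beta^* f=\Pi f$ for the given forms.

We claim that $\beta^*$ fixes all order-invariant forms of degree $n \le d^2$. These are spanned by the forms
\begin{displaymath}
g_{\pi} = \sum_{i_1<\cdots<i_s} x_{i_{\pi(1)}} \otimes \cdots \otimes x_{i_{\pi(n)}}.
\end{displaymath}
As the supports of the $b_m$ increase, $g_{\pi}(b_{m_1}, \ldots, b_{m_n})$ vanishes unless $m_i=c_{\pi(i)}$ for some $c_1 \le \cdots \le c_s$. In that case it is a product of factors $Q_a(b_m)$, one for each value $m$ taken by the $c_j$, where the length of $a$ is the number of $j$ with $c_j=m$. By Lemma~\ref{lem:limit}(b), the product is~1 if the $c_j$ are distinct, and~0 otherwise. So $\beta^* g_{\pi}=g_{\pi}$.

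Including the $g_{\pi}$ among the given forms shows that $\Pi$ is a projection. Including the components of a basis of $S$, and letting $\beta$ act on $U$, proves the final statement.
\end{proof}

\subsection{Invariant classes}

Define subfunctors $T_{\sigma} \subset T_{\vert \sigma \vert}$ recursively by
\begin{displaymath}
T_{\sigma}=\cD_r(T_{\tau_1} \otimes \cdots \otimes T_{\tau_{\ell}}).
\end{displaymath}
Lemma~\ref{lem:exact} gives a $\Gamma_{\sigma}$-equivariant surjection $T_{\sigma} \to L_{\sigma}$. Put $T_{\bullet}=L_{\bullet}$. For a power space $U$, an element of $\bL(U)$ is an \defn{invariant class} if each of its components is the image of an order-invariant element of $T_{\bullet}(U)$ or $T_{\sigma}(U)$. The invariant classes form a finite dimensional submodule. An endomorphism of $U$ that fixes $\cW(U)$ also fixes them. Here and below, to \defn{fix} a set means to fix each of its elements.

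\begin{lemma} \label{lem:classes}
Let $H' \subset \bL(V)$ be a finite dimensional submodule. There are a power space $U$, a submodule $H \subset \bL(U)$ of invariant classes, and a map $\psi \colon V \to U$ such that $\psi^*$ maps $H$ isomorphically onto $H'$.
\end{lemma}

\begin{proof}
By taking direct sums of power spaces and using that $A$ is semi-simple, it suffices to show that each element of $T_{\bullet}(V)$ or $T_{\sigma}(V)$ is pulled back from an order-invariant element of the same functor. A linear form is pulled back from $E^{\otimes 0}=k$. For a tree, define recursively
\begin{displaymath}
U_{\sigma} = E \otimes (k^r \oplus U_{\tau_1} \oplus \cdots \oplus U_{\tau_{\ell}}), \qquad
t_{\sigma} = \sum_{i \ge 1} p_i^* (y_1 \otimes \cdots \otimes y_r \otimes t_{\tau_1} \otimes \cdots \otimes t_{\tau_{\ell}}).
\end{displaymath}
Here the $y_j$ are the coordinates on $k^r$, and $p_i$ extracts the coefficient of $e_i$. The form $t_{\sigma}$ is order-invariant. It lies in $T_{\sigma}(U_{\sigma})$, since a cofinite $\rho$ satisfies $p_i \rho=p_i$ for almost all $i$.

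Let $f \in T_{\sigma}(V)$. Write each term $f_m$ in \eqref{eq:expand} as a finite sum of pure tensors. By induction, these have the form $l_1 \otimes \cdots \otimes l_r \otimes \psi_1^* t_{\tau_1} \otimes \cdots \otimes \psi_{\ell}^* t_{\tau_{\ell}}$. Number all these pure tensors by $i=1,2,\ldots$, adding zeros if necessary. Define $\psi \colon V \to U_{\sigma}$ by letting $p_i \psi$ be the map $(l_1, \ldots, l_r, \psi_1, \ldots, \psi_{\ell}) \circ \rho_m$ attached to the $i$th one. Each vector is killed by almost all of these maps, so $\psi$ is well-defined, and $\psi^* t_{\sigma}=f$.
\end{proof}

\section{The main theorem} \label{s:main}

Fix a tuple $\ulambda$ of non-empty partitions of size at most $d$. For a power space $U$, let $\cW_{\ulambda}(U)$ be the finite dimensional space of order-invariant $\ulambda$-structures on $U$. The following theorem contains Theorem~\ref{mainthm}, by \S \ref{ss:spaces}.

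\begin{theorem} \label{thm:main}
We have the following.
\begin{enumerate}[(a)]
\item The isogeny classes of countable $\ulambda$-spaces satisfy the descending chain condition.
\item Every countable $\ulambda$-space is equivalent to $(U, \Omega)$ for some power space $U$ and some $\Omega \in \cW_{\ulambda}(U)$.
\item For each power space $U$, there is a closed connected subgroup of $\GL(\cW_{\ulambda}(U))$ whose orbits are exactly the equivalence classes in $\cW_{\ulambda}(U)$.
\end{enumerate}
\end{theorem}

Any two power spaces are summands of a third, and so (b) and (c) together compare any two countable $\ulambda$-spaces.

It is convenient to work in the functor $M=\bigoplus_i T_{\vert \lambda_i \vert}$, which contains the $\ulambda$-structures. An element of $M(U)$ is a tuple of forms, which we call its \defn{entries}. Operators on $T(U)$ or $\cW(U)$ act on such tuples entrywise.

\subsection{Rigid forms}

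Let $U$ be a power space and let $H \subset \bL(U)$ be a submodule of invariant classes. Given a second power space $U'$, we regard forms and classes on $U$ or $U'$ as living on $U \oplus U'$, through the projections $p$ and $p'$.

An order-invariant $\Omega \in M(U)$ is \defn{$H$-rigid} if the following holds. For every power space $U'$ and every $u \colon U \oplus U' \to U$ with $u^*=p^*$ on $H$, there is an endomorphism $w$ of $U \oplus U'$ that fixes $H$ and $\cW(U')$ and satisfies $(uw)^* \Omega=p^* \Omega$. When $U'=0$, this says that the effect on $\Omega$ of any endomorphism fixing $H$ can be undone. The summand $U'$ is there so that we can enlarge $U$ later.

We produce rigid forms by minimizing a rank. The argument resembles the use of canonical functions to study self-maps of Ramsey structures \cite{BPT}. A \defn{word} is a finite sequence $s=(v_1, \ldots, v_n)$ of endomorphisms of $U$ that fix $H$. For each power space $U'$, it acts on $\cW(U \oplus U')$ by
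\begin{displaymath}
\Pi (v_1 \oplus 1)^* \circ \cdots \circ \Pi (v_n \oplus 1)^*,
\end{displaymath}
and we denote this operator by $s$ as well. By Proposition~\ref{prop:ramsey}, its action on $\cW(U)$ is induced by an endomorphism of $U$ that fixes $H$.

Put $U_0=\bigoplus_{j=0}^d E^{\otimes j}$. A word is \defn{minimal} if its rank on $\cW(U \oplus U_0)$ is as small as possible. Minimal words exist, and the concatenation of a minimal word with any other word is minimal.

\begin{lemma} \label{lem:minimal}
Let $s$ be a minimal word, let $s'$ be any word, and let $U'$ be a power space. Then $ss'$ restricts to an automorphism of $s \cW(U \oplus U')$.
\end{lemma}

\begin{proof}
Decompose $\cW(U \oplus U')$ into pieces by assigning to each argument either $U$ or one of the summands $E^{\otimes j}$ of $U'$. Words preserve the pieces. Each piece, with its action of words, also occurs for $U'=U_0$. On each piece, the rank of $ss's$ is at most that of $s$. The total ranks agree for $U_0$, and so the ranks agree on every piece.
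\end{proof}

\begin{lemma} \label{lem:rigid}
Let $s$ be a minimal word. Every $\Omega \in M(U)$ with entries in $s \cW(U)$ is $H$-rigid.
\end{lemma}

\begin{proof}
Fix $U'$, and put $\cW=\cW(U \oplus U')$ and $Y=s\cW$. For any linear map $v \colon U \oplus U' \to U$, define an operator on $\cW$ by
\begin{displaymath}
R_v = \Pi \circ (v, p')^*.
\end{displaymath}
Let $\cM$ be the semigroup that these operators generate. It contains $s$. Each element of $\cM$ fixes $\cW(U')$, and by Proposition~\ref{prop:ramsey} it is induced by an endomorphism of $U \oplus U'$.

Since $\Pi$ is linear, $v \mapsto R_v$ is a polynomial map on each finite dimensional space $B$ of linear maps. The products $R_{v_1} \cdots R_{v_n}$ with $v_i \in B$ therefore form an irreducible constructible set. As $R_p=1$, these sets form a directed system when $n$ varies and $B$ runs over the spaces containing $p$. Thus $\cM$ is connected. It follows that
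\begin{displaymath}
\cM' = \{ sR \vert_Y \mid R \in \cM \}
\end{displaymath}
is a connected subsemigroup of $\End(Y)$.

Now let $u \colon U \oplus U' \to U$ satisfy $u^*=p^*$ on $H$. Its restriction to $U$ fixes $H$, and so defines a word $s'$ of length one. Grade $\cW$ by the number of arguments taken from $U'$. Words preserve this grading, and $R_u-s'$ strictly raises it. By Lemma~\ref{lem:minimal}, the operator $sR_u \vert_Y$ is block triangular with invertible diagonal blocks. By Lemma~\ref{lem:semigroup}, its inverse lies in $\cM'$. Hence there is $R \in \cM$ such that $R R_u$ is the identity on $Y$.

Choose $\beta$ fixing $\cW$ with $\beta^* (u,p')^*=R_u$ on $\cW$, and choose an endomorphism $\phi$ inducing $R$. Put $w=\beta \phi$. Then $w$ fixes $\cW(U')$, and
\begin{displaymath}
(uw)^* t = R R_u (p^* t) = p^* t \qquad \text{for all $t \in s\cW(U)$.}
\end{displaymath}
In particular, $(uw)^* \Omega=p^* \Omega$. Finally, let $h$ belong to a component of $H$, and represent it by an order-invariant form $t$. Then $st$ also represents $h$, since $s$ is induced by a map fixing $H$. Thus $w^* u^* h=p^* h$. As $u^* h=p^* h$, we see that $w$ fixes $H$.
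\end{proof}

\subsection{Presentations}

By Proposition~\ref{prop:filt}, there is a filtration $M=F^0 \supset F^1 \supset \cdots \supset F^N=0$ together with surjections $\Phi_i \to F^i/F^{i+1}$, where $\Phi_i$ is a monomial functor of degree $\le d$. A \defn{presentation of level $i$} of $\omega \in M(V)$ is a tuple $(U, H, \Omega, \psi)$ such that:
\begin{itemize}
\item $U$ is a power space and $H \subset \bL(U)$ is a submodule of invariant classes;
\item $\Omega \in M(U)$ is order-invariant and $H$-rigid;
\item $\psi \colon V \to U$ is linear, $\psi^*$ is injective on $H$, and $\omega-\psi^* \Omega \in F^i(V)$.
\end{itemize}
Taking $U=0$ gives a presentation of level~0.

\begin{lemma} \label{lem:top}
If $(U, H, \Omega, \psi)$ is a presentation of $\omega$ of level $N$ then $\omega$ and $\Omega$ are pull-backs of each other.
\end{lemma}

\begin{proof}
We have $\omega=\psi^* \Omega$. By Proposition~\ref{prop:univ}, there is $\chi \colon U \to V$ such that $\psi \chi$ fixes $H$. Rigidity, with $U'=0$, gives $w$ such that $\Omega=(\psi \chi w)^* \Omega=(\chi w)^* \omega$.
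\end{proof}

\begin{lemma} \label{lem:step}
Let $(U, H, \Omega, \psi)$ be a presentation of $\omega$ of level $i<N$. Let $H' \subset \bL(V)$ be a finite dimensional submodule containing $\psi^* H$, such that the class of $\omega-\psi^* \Omega$ modulo $F^{i+1}$ comes from $\Phi_i[H']$. Then $\omega$ has a presentation $(U_2, H_2, \Omega_2, \psi_2)$ of level $i+1$ with $\psi_2^* H_2=H'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:classes} to a complement of $\psi^* H$ in $H'$ to obtain $U_1$, $H_1$, and $\psi_1$. Put
\begin{displaymath}
U_2=U \oplus U_1, \qquad H_2=H \oplus H_1, \qquad \psi_2=(\psi, \psi_1).
\end{displaymath}
Then $\psi_2^*$ maps $H_2$ isomorphically onto $H'$. So there is $\Omega_1 \in F^i(U_2)$, whose class modulo $F^{i+1}$ comes from $\Phi_i[H_2]$, such that
\begin{displaymath}
\omega \equiv \psi_2^*(\Omega+\Omega_1) \pmod{F^{i+1}(V)}.
\end{displaymath}
An endomorphism of $U_2$ that fixes $H_2$ does not change $\Omega_1$ modulo $F^{i+1}$. By Proposition~\ref{prop:ramsey}, we may therefore assume that $\Omega_1$ is order-invariant.

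It remains to restore rigidity without disturbing $\Omega$. Let $s$ be a minimal word for $(U_2, H_2)$, and let $\epsilon$ be an endomorphism of $U_2$ that fixes $H_2$ and induces $s$ on $\cW(U_2)$. Apply the $H$-rigidity of $\Omega$ to the map $p \epsilon \colon U \oplus U_1 \to U$. We obtain an endomorphism $w$ of $U_2$ with $w^* s \Omega=\Omega$. It fixes $H$ and $\cW(U_1)$, and hence $H_2$. Thus $s_2=\Pi w^* \circ s$ is a minimal word for $(U_2, H_2)$, and $s_2 \Omega=\Omega$. Put
\begin{displaymath}
\Omega_2 = s_2(\Omega+\Omega_1) = \Omega+s_2 \Omega_1.
\end{displaymath}
This is $H_2$-rigid by Lemma~\ref{lem:rigid}. It is congruent to $\Omega+\Omega_1$ modulo $F^{i+1}$, since $s_2$ is induced by an endomorphism fixing $H_2$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(V_n, \omega_n)$, for $n \ge 1$, be countable $\ulambda$-spaces, with linear maps $V_{n+1} \to V_n$ that pull $\omega_n$ back to $\omega_{n+1}$. Write $\phi_{n,m} \colon V_m \to V_n$ for the composite maps. Call a submodule of $\bL(V_n)$ \defn{persistent} if $\phi_{n,m}^*$ is injective on it for all $m \ge n$. Call a presentation $(U, H, \Omega, \psi)$ of $\omega_n$ persistent if $\psi^* H$ is. In that case, $(U, H, \Omega, \psi \phi_{n,m})$ is a persistent presentation of $\omega_m$ of the same level for all $m \ge n$.

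We claim that, for each $i \le N$, some $\omega_n$ has a persistent presentation of level $i$. This is clear for $i=0$. Suppose we have one of level $i<N$, and choose $H' \subset \bL(V_n)$ as in Lemma~\ref{lem:step}. The dimension of $\phi_{n,m}^* H'$ is non-increasing in $m$, and so this module is persistent for large $m$. It satisfies the hypotheses of Lemma~\ref{lem:step} for the induced presentation of $\omega_m$. The lemma then gives a persistent presentation of $\omega_m$ of level $i+1$, which proves the claim.

Take $i=N$. By Lemma~\ref{lem:top}, there is an order-invariant $\Omega$ that is equivalent to $\omega_m$ for all large $m$. It is a $\ulambda$-structure, since it is a pull-back of one. Applying this to a constant sequence proves (b).

To prove (a), suppose that the maps $V_{n+1} \to V_n$ are embeddings. We have shown that the $V_n$ are all equivalent for $n \ge n_0$, for some $n_0$. By \S \ref{ss:spaces}, each of these $V_n$ is isogenous to $\overline{V}_{n_0} \oplus k^{\oplus c_n}$ for some $c_n \in \bN \cup \{\infty\}$. Choose $n \ge n_0$ with $c_n$ minimal. Then $V_n$ embeds into $V_m$ for all $m \ge n$, and so the chain of isogeny classes is constant from $n$ on.

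To prove (c), let $\cM$ be the semigroup generated by the operators $\Pi u^*$ on $\cW_{\ulambda}(U)$, for $u \in \End(U)$. By Proposition~\ref{prop:ramsey}, these operators are induced by endomorphisms of $U$; in particular, they do preserve $\cW_{\ulambda}(U)$. As in the proof of Lemma~\ref{lem:rigid}, $\cM$ is connected and contains the identity. By Lemma~\ref{lem:semigroup}, its invertible elements form a closed connected group $G$, which is dense in $\cM$. Elements of one $G$-orbit are equivalent. Conversely, suppose that $\Omega$ and $\Omega'$ are order-invariant and $\Omega'=u^* \Omega$. Then $\Omega'=\Pi u^* \Omega$ lies in $\cM \Omega$, and hence in the closure of $G \Omega$. So equivalent elements have the same orbit closure, and therefore the same orbit.
\end{proof}

\begin{remark} \label{rmk:quartic}
For $c \in k \setminus \{0,1\}$, consider the quartic
\begin{displaymath}
f_c = \sum_{i<j} x_i^2 y_j^2 + c \sum_{i>j} x_i^2 y_j^2
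\end{displaymath}
on $E \oplus E$. Put $q=\sum_i x_i^2$ and $q'=\sum_i y_i^2$, and let $C$ be the functor of quadratic forms modulo those of finite rank. For fixed $v$, the coefficient of $t^2$ in $f_c(tv+w)$ is a quadratic form in $w$, with class $q(v) [q']+c q'(v) [q]$ in $C$. We thus obtain a tensor
\begin{displaymath}
[q] \otimes [q'] + c \, [q'] \otimes [q] \in C \otimes C
\end{displaymath}
of rank two, whose formation commutes with pull-back. If $f_{c'}$ is a pull-back of $f_c$ then the two corresponding $2 \times 2$ matrices are congruent, which forces $c' \in \{c, c^{-1}\}$. Moreover, $f_c$ has infinite strength. Otherwise it would be a finite sum of products of quadrics on some subspace of finite codimension, and the tensor would be symmetric there. So quartics of infinite strength have a one-parameter family of isogeny classes.
\end{remark}

\begin{remark}
We used the hypotheses on $k$ at several points. Over a finite field, it is natural to ask whether countable tensor spaces are even well-quasi-ordered by embeddability. Over $k$ they are not, by Remark~\ref{rmk:quartic}.
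\end{remark}

\begin{thebibliography}{BDDE}

\bibitem[BDDE]{BDDE} A.~Bik, A.~Danelon, J.~Draisma, R.~H.~Eggermont. Universality of high-strength tensors. \emph{Vietnam J. Math.} \textbf{50} (2022).

\bibitem[BDS]{BDS} A.~Bik, A.~Danelon, A.~Snowden. Isogeny classes of cubic spaces. arXiv:2207.13951.

\bibitem[BPT]{BPT} M.~Bodirsky, M.~Pinsker, T.~Tsankov. Decidability of definability. \emph{J. Symb. Log.} \textbf{78} (2013).

\bibitem[BS]{BS} A.~Brunel, L.~Sucheston. On $B$-convex Banach spaces. \emph{Math. Systems Theory} \textbf{7} (1974).

\bibitem[DS]{DS} A.~Danelon, A.~Snowden. The fundamental theorems of invariant theory for linearly oligomorphic groups. arXiv:2607.08485.

\bibitem[ESS]{ESS} D.~Erman, S.~V Sam, A.~Snowden. Big polynomial rings and Stillman's conjecture. \emph{Invent. Math.} \textbf{218} (2019).

\bibitem[HS1]{HS1} N.~Harman, A.~Snowden. Ultrahomogeneous tensor spaces. arXiv:2207.09626.

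\bibitem[HS2]{HS2} N.~Harman, A.~Snowden. Tensor spaces and the geometry of polynomial representations. arXiv:2407.19132.

\bibitem[KZ]{KZ} D.~Kazhdan, T.~Ziegler. Properties of high rank subvarieties of affine spaces. \emph{Geom. Funct. Anal.} \textbf{30} (2020).

\bibitem[Pu]{Putcha} M.~S.~Putcha. \emph{Linear algebraic monoids}. London Math. Soc. Lecture Note Series 133, Cambridge University Press, 1988.

\end{thebibliography}

\end{document}
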